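# Counting by Optimization: the Logistic Bound Is a Computational Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a family of $k$-subsets of $\{1,\ldots,n\}$ on which linear functions can be maximized in polynomial time. Barvinok and Samorodnitsky estimated $\ln|X|$ by maximizing random weights with the logistic distribution. We prove that no polynomial time algorithm improves on their estimate unless P = NP, even if it is given a full description of $X$. More precisely, let $h$ be the large deviation rate function of the logistic distribution. Distinguishing $|X|\le e^{ak}$ from $|X|\ge e^{bk}$ takes randomized polynomial time if $a<h(b)$, and we show that it is NP-hard, for suitable such families, if $a>h(b)$. We also show that the recent approximation schemes for perfect matchings and for products of log-concave weights have no common extension to log-concave matroid parity, unless NP = RP.

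## 1. Introduction

For a non-empty family $X$ of $k$-subsets of $\{1,\ldots,n\}$ and a vector $c=(\gamma_1,\ldots,\gamma_n)$, write
$$w(X,c)=\max_{x\in X}\sum_{i\in x}\gamma_i .$$
This number can be computed in polynomial time for perfect matchings, for common bases of two matroids, and for many other families. We are concerned with the following question.

**(1.1) Problem.** Suppose that $w(X,c)$ is computable in polynomial time. How accurately can $|X|$ be computed in polynomial time?

Barvinok and Samorodnitsky [BS01], [BS07] gave an estimate that applies to all such families. Let $\Gamma(X)=\mathbf E\,w(X,c)$, where the $\gamma_i$ are independent with the logistic density $(e^{\gamma}+e^{-\gamma}+2)^{-1}$, and let
$$h(t)=\sup_{0\le\delta<1}\Bigl(\delta t+\ln\frac{\sin\pi\delta}{\pi\delta}\Bigr)\quad\text{for}\quad t\ge0 .$$
Theorem 3.1 of [BS07] states that
$$h\bigl(k^{-1}\Gamma(X)\bigr)\ \le\ k^{-1}\ln|X|\ \le\ k^{-1}\Gamma(X). \tag{1.1.1}$$
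They also proved that the logistic distribution is the best choice for estimates of this form, with independent and identically distributed symmetric weights.

For particular families, far better algorithms have been found. There are fully polynomial randomized approximation schemes for bipartite perfect matchings [JSV04], for bases of a matroid [ALOV24], for common bases of two matroids [O26b], [CL26], and for perfect matchings in arbitrary graphs [O26a], [LM26]. These cover the examples that motivated [BS07]. One might therefore expect that efficient optimization always gives much more than (1.1.1), or at least an approximation within a factor $2^{O(k)}$, as obtained earlier for matroid intersection in [AOV21].

### (1.2) The threshold

We prove that this is not so. The interval (1.1.1) is exactly what can be guaranteed in polynomial time, at every value of $k^{-1}\ln|X|$ and including the constants.

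Given $t,\epsilon>0$, we turn a Boolean formula into a family $X$ that has an exact deterministic polynomial time optimization algorithm. If the formula is unsatisfiable then $k^{-1}\ln|X|\le h(t)+\epsilon$. If it is satisfiable then $k^{-1}\ln|X|\ge t-\epsilon$.

The proof has two parts. First, we construct a small family $V$ and a large family $Y$ such that, for every weight vector, $V$ does at least as well as almost every permuted copy of $Y$. Here $Y$ is a product of Hamming spheres, the sets that appear as extremal in [BS07].

Second, we take many such blocks and use an error-correcting code to turn a satisfying assignment into a sequence of permutations. If a weight vector favors the resulting hidden family, then the assignment can be decoded from that vector. This is why optimization stays easy.

The idea of obtaining computational hardness from a hiding argument through list decoding is due to Dobzinski and Vondrák [DV12], who used it for submodular maximization.

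### (1.3) Log-concavity

The schemes for matroids rely on log-concavity of generating polynomials rather than on optimization. Chen and Liu [CL26] showed that log-concavity suffices when two weight functions are coupled in a bipartite way. In Section 7 we show that it does not suffice for non-bipartite couplings, even when the dual weights are log-concave too.

The hard instances in both theorems are constructed for the purpose. We do not settle whether the parity bases of a *linear* matroid can be counted approximately, see Example 2.3.

## 2. Optimization and Counting

**(2.1) Optimizable classes.** An *optimizable class* assigns to every binary string $I$ integers $1\le k\le n$ and a non-empty family $X_I$ of $k$-subsets of $\{1,\ldots,n\}$, subject to two conditions.

1. The numbers $n$ and $k$, written in unary, are computable from $I$ in polynomial time.
2. A deterministic algorithm computes $w(X_I,c)$ exactly for every $c\in\mathbb Q^n$, in time polynomial in the size of $(I,c)$.

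Membership is then easy as well, since a $k$-set $x$ with indicator vector $c$ lies in $X_I$ if and only if $w(X_I,c)=k$.

**(2.2) The gap problem.** Fix $0<a<b$. In the problem $\mathrm{Gap}(a,b)$ we are given $I$ and promised that either $|X_I|\le e^{ak}$ or $|X_I|\ge e^{bk}$. We must decide which is the case. The algorithm may use $I$ in any way.

**(2.3) Example: matroid parity.** Let the ground set of a matroid of rank $2k$ be split into $n$ pairs. A *parity base* is a set of $k$ pairs whose union is a base. Perfect matchings and common bases of two matroids are special cases. For linear matroids, a parity base of maximum weight can be found in polynomial time [IK22].

Every family $X$ with $k<n$ is a family of parity bases, by a construction of Lovász [L81] and of Jensen and Korte [JK82]. Double each element, and declare every $2k$-set a base except for the doubles of the $k$-sets outside $X$. Two excluded sets share at most $2k-2$ elements, so this defines a sparse paving matroid. For an optimizable class, independence in this matroid can be tested in polynomial time.

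Thus our lower bounds hold for matroid parity with efficient independence testing and efficient optimization. An approximation scheme for linear matroid parity would have to use more than these two properties.

## 3. The Threshold: Results

The function $h$ is a supremum of affine functions with slopes in $[0,1)$. Hence it is convex and $1$-Lipschitz, and $t-h(t)$ is non-decreasing. Moreover, $h(0)=0$, $h$ is strictly increasing, and
$$h(t)=\frac{3t^2}{2\pi^2}+O(t^4)\quad\text{as } t\to0,\qquad h(t)=t-\ln t-1+o(1)\quad\text{as } t\to\infty .$$

Our main result locates the boundary between the easy and the hard gap problems.

**(3.1) Theorem.** *Let $0<a<b$.*

1. *If $a<h(b)$, then for every optimizable class $\mathrm{Gap}(a,b)$ can be solved in randomized polynomial time.*
2. *If $a>h(b)$, then there is an optimizable class for which $\mathrm{Gap}(a,b)$ is NP-hard under deterministic many-one reductions.*

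Part (1) is a restatement of (1.1.1) and belongs to Barvinok and Samorodnitsky. Part (2) follows from a more precise statement.

**(3.2) Theorem.** *For any $t>0$ and $\epsilon>0$ there is an optimizable class $\{X_\Psi\}$, indexed by 3-CNF formulas $\Psi$, with the following properties.*

1. *If $\Psi$ is unsatisfiable, then $k^{-1}\ln|X_\Psi|\le h(t)+\epsilon$.*
2. *If $\Psi$ is satisfiable, then $\bigl|k^{-1}\ln|X_\Psi|-t\bigr|\le\epsilon$.*
3. *If $\Psi$ has $N$ variables, then $n=O(N)$, with a constant depending on $t$ and $\epsilon$ only.*

By Part (3), the Exponential Time Hypothesis excludes even algorithms of complexity $2^{o(n)}$ for these gap problems. We also obtain the optimal approximation error.

**(3.3) Corollary.** *Let $t>0$, let $\Delta(t)=\bigl(t-h(t)\bigr)/2$, and let $0<\epsilon<\Delta(t)$. Consider instances with $|X|\le e^{tk}$.*

1. *In every optimizable class, $\ln|X|$ can be estimated with error at most $(\Delta(t)+\epsilon)k$ in randomized polynomial time.*
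2. *In some optimizable class, estimating $\ln|X|$ with error at most $(\Delta(t)-\epsilon)k$ is NP-hard.*

*Proof.* Let $g=k^{-1}\Gamma(X)$. By (1.1.1), the number $k^{-1}\ln|X|$ lies in the interval $[h(g),\min\{g,t\}]$. Since $h(s)$ and $s-h(s)$ are non-decreasing, this interval has length at most $t-h(t)$. Its midpoint is a $1$-Lipschitz function of $g$, and $g$ can be estimated by sampling, see Section 6. This proves Part (1).

For Part (2), apply Theorem 3.2 with parameters $t-\epsilon/2$ and $\epsilon/2$. Then $k^{-1}\ln|X_\Psi|$ is at most $h(t)+\epsilon/2$ for unsatisfiable formulas and lies in $[t-\epsilon,t]$ for satisfiable ones. These ranges are more than $2(\Delta(t)-\epsilon)$ apart. ∎

**(3.4) Discussion.** For large $t$, the optimal approximation factor for $|X|$ is
$$\bigl((1+o(1))\,et\bigr)^{k/2}.$$
In particular, for every constant $C$ there is an optimizable class in which approximating $|X|$ within a factor $C^k$ is NP-hard. Since $h(t)/t\to0$ as $t\to0$, there is also a class in which approximating $\ln|X|$ within a factor $C$ is NP-hard. We make no claim about the boundary case $a=h(b)$.

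The proofs of Theorems 3.1 and 3.2 are completed in Section 6.

## 4. A Small Family That Outweighs a Large One

Let $H(u)=-u\ln u-(1-u)\ln(1-u)$. We begin with a discrete version of the exponentially tilted logistic distribution.

**(4.1) Lemma.** *For any $t,\epsilon>0$ there exist an integer $p$ and rational numbers $\phi_1>\cdots>\phi_p>\phi_{p+1}=0$ such that*
$$\frac1p\sum_{l=1}^p\phi_l=1,\qquad \frac1p\sum_{l=1}^p\phi_l\ln\phi_l<h(t)+\epsilon,\qquad \Bigl|\sum_{i=1}^p(\phi_i-\phi_{i+1})H(i/p)-t\Bigr|<\epsilon .$$

*Proof.* Let $\gamma(u)=H'(u)=\ln\bigl((1-u)/u\bigr)$. For $0<\delta<1$ we have
$$L(\delta)=\int_0^1e^{\delta\gamma(u)}\,du=\frac{\pi\delta}{\sin\pi\delta}.$$
The derivative of the convex function $\ln L$ runs from $0$ to $+\infty$ on $(0,1)$. Choose $\delta$ at which it equals $t$, and put $\phi=e^{\delta\gamma}/L(\delta)$. Then $\phi$ is a strictly decreasing probability density on $(0,1)$, and
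$$\int_0^1\phi\gamma\,du=t,\qquad\int_0^1\phi\ln\phi\,du=\delta t-\ln L(\delta)=h(t).$$

Let $\phi_l$ be the average of $\phi$ over $((l-1)/p,\,l/p)$, and let $\phi^{(p)}$ be the step function with these values. By Jensen's inequality,
$$\frac1p\sum_l\phi_l\ln\phi_l\le h(t).$$
Summation by parts gives
$$\sum_{i=1}^p(\phi_i-\phi_{i+1})H(i/p)=\int_0^1\phi^{(p)}\gamma\,du .$$
For $1<s<1/\delta$ we have $\phi\in L^s$, so $\phi^{(p)}\to\phi$ in $L^s$. All moments of $\gamma$ are finite, so the last integral tends to $t$ by Hölder's inequality.

It remains to fix a large $p$ and to move the $\phi_l$ slightly to rational numbers with the same sum. ∎

For a family $Y$ of subsets of $\{1,\ldots,m\}$ and a permutation $\sigma$ of this set, let $\sigma Y=\{\sigma(y):y\in Y\}$.

**(4.2) Theorem.** *For any $t,\epsilon>0$ there is an integer $M$ with the following property. For every $\eta>0$ there exist arbitrarily large $r$ and non-empty families $V$ and $Y$ of $r$-subsets of $\{1,\ldots,m\}$, where $m=Mr$, such that*

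1. $r^{-1}\ln|V|\le h(t)+\epsilon$;
2. $\bigl|r^{-1}\ln|Y|-t\bigr|\le\epsilon$;
3. *for every $c\in\mathbb R^m$, the fraction of permutations $\sigma$ with $w(\sigma Y,c)>w(V,c)$ is at most $\eta$.*

It will be important that $M$ does not depend on $\eta$.

*Proof.* Take $\phi_1,\ldots,\phi_p$ from Lemma 4.1, applied with $\epsilon/4$. For fixed $x>0$ we have
$$MH(x/M)=x\ln M-x\ln x+x+O(1/M).$$
Therefore
$$D_M=MH(1/M)-\frac Mp\sum_{l=1}^pH(\phi_l/M)\longrightarrow\frac1p\sum_{l=1}^p\phi_l\ln\phi_l\quad\text{as}\quad M\to\infty .$$
Fix an integer $M>\phi_1$ with $D_M<h(t)+\epsilon/4$. Then fix $0<\kappa<1/4$ such that
$$H(2\kappa)+MH(2\kappa/M)\le\epsilon/4 .$$

Put
$$m_i=r(\phi_i-\phi_{i+1}),\qquad r_i=im_i/p,\qquad d=\lfloor\kappa r\rfloor .$$
We let $r\to\infty$ through the values for which all of $m_i$, $r_i$, $m/p$ and $r\phi_l/p$ are integers. Note that $\sum m_i=r\phi_1<m$ and $\sum r_i=r$.

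*The family $Y$.* Choose disjoint sets $P_1,\ldots,P_p\subset\{1,\ldots,m\}$ with $|P_i|=m_i$. Let $Y$ consist of the $r$-sets that contain exactly $r_i$ elements of each $P_i$. Then
$$\ln|Y|=\sum_i\ln\binom{m_i}{r_i}=r\sum_i(\phi_i-\phi_{i+1})H(i/p)+o(r),$$
which gives Part (2) for large $r$.

*Regular sets.* For a linear ordering $\omega$ of $\{1,\ldots,m\}$, let $N_\omega(x,s)$ be the number of elements of $x$ among the first $s$ elements of the ordering. Define
$$\Phi(s)=\sum_{i=1}^p\min\{r_i,\ m_is/m\}.$$
On the interval $(l-1)m/p\le s\le lm/p$, the function $\Phi$ is linear with slope $\sum_{i\ge l}m_i/m=r\phi_l/m$. Call an $r$-set $x$ *regular for $\omega$* if
$$|N_\omega(x,s)-\Phi(s)|\le d\quad\text{for}\quad s=0,\ldots,m .$$

We use the following form of the law of large numbers twice. Take a uniformly random subset of a prescribed size in an ordered set of at most $m$ elements. With probability $1-o(1)$, its counting function is everywhere within $o(r)$ of its expectation. Indeed, each value is hypergeometric with variance at most $m$. We apply Chebyshev's inequality on a fixed fine grid of points and use monotonicity between them.

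*The family $V$.* Split an ordering $\omega$ into $p$ consecutive intervals of length $m/p$, and choose $r\phi_l/p$ elements at random from the $l$-th interval. The resulting set is regular for $\omega$ with probability $1-o(1)$. Hence the fraction $\rho$ of $r$-sets that are regular for $\omega$ satisfies
$$\rho\ \ge\ (1-o(1))\binom mr^{-1}\prod_{l=1}^p\binom{m/p}{r\phi_l/p}=\exp\{-D_Mr+o(r)\}.$$
This fraction is the same for all $\omega$.

Sample $\lceil m^2/\rho\rceil$ independent uniform $r$-sets. For a given $\omega$, the probability that none of them is regular is at most $e^{-m^2}<1/m!$. Thus there is a family $V_0$ with $\ln|V_0|\le D_Mr+o(r)$ that contains a regular set for every ordering.

Let $V$ consist of all $r$-sets obtained from a member of $V_0$ by deleting $2d$ elements and then inserting $2d$ elements, possibly some of the deleted ones. Then
$$|V|\le|V_0|\binom r{2d}\binom m{2d}\le|V_0|\,e^{\epsilon r/4},$$
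which gives Part (1) for large $r$.

*Comparison of weights.* Fix $c$, and let $\omega$ list the elements so that their weights satisfy $c_{(1)}\ge\cdots\ge c_{(m)}$. A member $y$ of $\sigma Y$ of maximum weight is obtained by taking the first $r_i$ elements of each $\sigma(P_i)$. Thus
$$N_\omega(y,s)=\sum_i\min\bigl\{r_i,\ N_\omega(\sigma(P_i),s)\bigr\}.$$
For a random $\sigma$, each $\sigma(P_i)$ is a uniform $m_i$-subset. Hence $y$ is regular for $\omega$ with probability $1-o(1)$. This probability does not depend on $\omega$, and for large $r$ it is at least $1-\eta$.

Suppose that $y$ is regular, and choose a regular $x\in V_0$. Then $N_\omega(y,s)\le N_\omega(x,s)+2d$ for all $s$. Delete the last $2d$ elements of $x$, and then insert the first $2d$ elements that are absent from the remaining set. We obtain $x'\in V$ with
$$N_\omega(x',s)=\min\bigl\{s,\ N_\omega(x,s)+2d,\ r\bigr\}\ \ge\ N_\omega(y,s).$$
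Since $|x'|=|y|$, the weight of $x'$ minus the weight of $y$ equals
$$\sum_{s=1}^{m-1}\bigl(c_{(s)}-c_{(s+1)}\bigr)\bigl(N_\omega(x',s)-N_\omega(y,s)\bigr)\ \ge\ 0 .$$
Hence $w(V,c)\ge w(\sigma Y,c)$, which proves Part (3). ∎

## 5. The Code

We use the list decoding algorithm for Reed–Solomon codes [S97], [GS99], in the following form.

> Given at most $P$ distinct points of $\mathbb F_q^2$ and an integer $K\ge2$, one can list all polynomials of degree less than $K$ whose graphs contain more than $\sqrt{KP}$ of the points, in deterministic time polynomial in $P$, $K$ and $q$.

The points may share first coordinates. For the deterministic root-finding step see [RR00]; roots of univariate polynomials can be found by trying all elements of $\mathbb F_q$.

The next lemma is a standard concatenation argument. We prove it in the form we need.

**(5.1) Lemma.** *Fix an alphabet $\Sigma$ with $|\Sigma|\ge3$ and a rational number $0<\beta<1$, and let $\eta=\beta^2/12$. For every $N\ge1$ there exist $B$ with $N\le B=O(N)$ and a map $E:\{0,1\}^N\to\Sigma^B$ such that the following tasks can be performed in deterministic time polynomial in $N$.*

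1. *Given $z$, compute $E(z)$.*
2. *Given sets $L_1,\ldots,L_B\subset\Sigma$ with $|L_j|\le\eta|\Sigma|$, list all $z$ such that $E(z)_j\in L_j$ for more than $\beta B$ indices $j$.*

*Proof.* Let $S=|\Sigma|$ and $\rho=\beta/2$, so that $\rho^2=3\eta$. Let $q=2^\nu$ be the smallest power of $2$ for which $K=\lfloor\rho^2q/(4S)\rfloor$ satisfies $K\ge2$ and $K\nu\ge N$. Then $N\le q\nu=O(N)$. Put $\ell=3S\nu$ and $B=q\ell$.

By the Chernoff bound, a random word of $\Sigma^\ell$ agrees with a given word in more than $2\ell/S$ positions with probability at most $e^{-\ell/(3S)}<1/q$. So a greedy search finds words $g(u)\in\Sigma^\ell$, $u\in\mathbb F_q$, any two of which agree in at most $2\ell/S$ positions. The search takes polynomial time, because $S^\ell=q^{O(1)}$.

Write $z$ injectively as the sequence of coefficients of a polynomial $f_z$ over $\mathbb F_q$ of degree less than $K$. Let $E(z)$ be the concatenation of the $q$ words $g(f_z(\alpha))$, $\alpha\in\mathbb F_q$.

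Now suppose that the sets $L_j$ are given. Fix $\alpha$ and consider the $\ell$ positions that belong to it. Call a pair $(\alpha,u)$ *plausible* if $g(u)$ has a letter from the given set in at least $\rho\ell$ of these positions. Let $\tau$ be the number of plausible pairs with this $\alpha$, and let $n_{j\sigma}$ be the number of them with $g(u)_j=\sigma$. By the Cauchy–Schwarz inequality,
$$(\tau\rho\ell)^2\le\Bigl(\sum_j\sum_{\sigma\in L_j}n_{j\sigma}\Bigr)^2\le\eta S\ell\sum_{j,\sigma}n_{j\sigma}^2\le\eta S\ell\Bigl(\tau\ell+\frac{2\tau^2\ell}{S}\Bigr).$$
Since $\rho^2=3\eta$, we get $\tau\le S$. Thus there are at most $Sq$ plausible pairs in all, and we find them by inspection.

Suppose that $E(z)_j\in L_j$ for more than $\beta B=2\rho q\ell$ indices $j$. Then $(\alpha,f_z(\alpha))$ is plausible for more than $\rho q$ values of $\alpha$, since otherwise there would be at most $\rho q\cdot\ell+q\cdot\rho\ell$ such indices. As $\sqrt{KSq}\le\rho q/2$, list decoding of the plausible pairs returns $f_z$. We test each returned polynomial and keep those that qualify. ∎

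## 6. The Threshold: Proofs

*Proof of Theorem 3.2.* We choose the constants in the following order.

- Take $M$ from Theorem 4.2, applied with $t$ and $\epsilon/3$.
- Choose a rational $0<\beta<1$ with $\beta M\ln2\le\epsilon/3$, and put $\eta=\beta^2/12$.
- For this $\eta$, take $r$, $m$, $V$ and $Y$ from Theorem 4.2, with $r\ge3$ and $(2\ln2)/r\le\epsilon/3$.

These are fixed finite objects and are built into the algorithms. Let $\Sigma$ be the set of permutations of $\{1,\ldots,m\}$.

*The family.* Let $\Psi$ be a formula in $N$ variables, and let $E$ and $B$ be as in Lemma 5.1. The ground set consists of $B$ blocks, each a copy of $\{1,\ldots,m\}$. Put $n=Bm$ and $k=Br$. Then Part (3) holds.

Let $X^0$ be the family of sets that meet every block in $r$ elements and meet all but at most $\beta B$ blocks in a member of $V$. For $z\in\{0,1\}^N$ with $E(z)=(\sigma_1,\ldots,\sigma_B)$, let
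$$Y_z=\sigma_1Y\times\cdots\times\sigma_BY .$$
Define
$$X_\Psi=X^0\ \cup\bigcup_{z\text{ satisfies }\Psi}Y_z .$$
A string that encodes no formula is treated as a fixed unsatisfiable formula.

*Cardinalities.* By choosing the exceptional blocks first, we get
$$|X^0|\le2^B\,|V|^B\,2^{m\beta B}\le2^B\exp\bigl\{k\bigl(h(t)+2\epsilon/3\bigr)\bigr\}.$$
Since $4^B\le e^{\epsilon k/3}$, Part (1) follows.

If $\Psi$ is satisfiable, then $|X_\Psi|\ge|Y|^B\ge e^{(t-\epsilon)k}$. Using $h(t)\le t$ and $N\le B$, we also get
$$|X_\Psi|\le|X^0|+2^N|Y|^B\le2^{B+1}e^{(t+2\epsilon/3)k}\le e^{(t+\epsilon)k}.$$
This proves Part (2).

*Optimization.* Let $c=(c_1,\ldots,c_B)$, where $c_j\in\mathbb Q^m$. Let $v_j=w(V,c_j)$, and let $u_j\ge v_j$ be the sum of the $r$ largest coordinates of $c_j$. Then
$$w(X^0,c)=\sum_{j=1}^Bv_j+\max_{|J|\le\beta B}\ \sum_{j\in J}(u_j-v_j), \tag{6.1}$$
which is computed by sorting. Next, compute the sets
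$$L_j=\{\sigma\in\Sigma:\ w(\sigma Y,c_j)>v_j\}.$$
By Part (3) of Theorem 4.2, we have $|L_j|\le\eta|\Sigma|$, whatever the vector $c$ is. So Lemma 5.1 produces, in polynomial time, the list $\mathcal Z$ of all $z$ for which the set
$$J(z)=\{j:\ E(z)_j\in L_j\}$$
has more than $\beta B$ elements.

If $z\notin\mathcal Z$, then by (6.1),
$$w(Y_z,c)=\sum_jw(\sigma_jY,c_j)\le\sum_jv_j+\sum_{j\in J(z)}(u_j-v_j)\le w(X^0,c).$$
Consequently, $w(X_\Psi,c)$ is the largest of $w(X^0,c)$ and the numbers $w(Y_z,c)$ for those $z\in\mathcal Z$ that satisfy $\Psi$. All of these are computed exactly in polynomial time. Hence the class is optimizable. ∎

*Proof of Theorem 3.1.* Suppose that $a<h(b)$, and let $t_0<b$ satisfy $h(t_0)=a$. By (1.1.1), the inequality $|X|\le e^{ak}$ implies $\Gamma(X)\le t_0k$, while $|X|\ge e^{bk}$ implies $\Gamma(X)\ge bk$.

For logistic weights, $\mathbf E\,w(X,c)^2\le n^2\pi^2/3$. So the average of $O(n^2)$ samples approximates $\Gamma(X)$ within any fixed constant with probability at least $0.9$, as in Section 2.5 of [BS07]. Rounding the weights to accuracy $\theta$ changes $w(X,c)$ by at most $k\theta$, so polynomially many bits suffice. This proves Part (1).

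Suppose that $a>h(b)$. Choose $\epsilon>0$ with $h(b+\epsilon)+\epsilon\le a$, and apply Theorem 3.2 with $t=b+\epsilon$. Then $|X_\Psi|\le e^{ak}$ if $\Psi$ is unsatisfiable, and $|X_\Psi|\ge e^{bk}$ if $\Psi$ is satisfiable. This proves Part (2). ∎

## 7. Log-Concave Weights

Let $\mu$ be a non-negative function on the subsets of a fixed size of a finite set $U$, and let $\mu^*(S)=\mu(U\setminus S)$. We call $\mu$ *doubly log-concave* if the generating polynomials
$$g_\mu(x)=\sum_S\mu(S)\prod_{i\in S}x_i$$
and $g_{\mu^*}$ are both log-concave on the positive orthant. The indicator of the bases of any matroid has this property [AOV21], [BH20].

Given a partition of $U$ into pairs, let $Z(\mu)$ be the sum of $\mu(S)$ over all unions $S$ of pairs. Two cases have approximation schemes.

- Suppose that $\mu$ is a product of two doubly log-concave functions on disjoint sets and that every pair joins the two sets. Then $Z(\mu)$ is a log-concave subset convolution, covered by [CL26].
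- Suppose that $g_\mu$ is a product of sums of variables. Then $Z(\mu)$ counts perfect matchings in a graph, the problem solved in [O26a].

**(7.1) Theorem.** *There is a constant $C>1$ such that approximating $Z(\mu)$ within a factor $C^{|U|}$ is NP-hard for doubly log-concave $\mu$. This holds even if $g_\mu$ is given as a product, in disjoint variables, of copies of $x+y$ and of one fixed quartic in eight variables.*

We first construct the quartic. For a $4$-subset $S$ of $\{1,2,3,4,a,b,c,d\}$, let $j=|S\cap\{1,2,3,4\}|$ and put
$$\mu_0(S)=\begin{cases}7&\text{if } j=0\text{ or }j=4,\\ 4&\text{if } j=1\text{ or }j=3,\\ 1&\text{if } j=2\text{ and }S\text{ contains }\{a,b\}\text{ or }\{c,d\},\\ 6&\text{otherwise.}\end{cases}$$

**(7.2) Lemma.** *The function $\mu_0$ is doubly log-concave.*

*Proof.* We have $\mu_0^*=\mu_0$, and the support of $\mu_0$ is a uniform matroid. By Theorems 2.25 and 2.30 of [BH20], it suffices to check that the Hessian of every second partial derivative of $g_{\mu_0}$ has at most one positive eigenvalue.

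Up to symmetry there are four non-zero derivatives. For each of them, the table splits the remaining variables into groups. The span of the indicator vectors of the groups is invariant under the Hessian. We list the matrix of the Hessian form on these vectors and the eigenvalues on the orthogonal complement.

| Derivative | Groups | Matrix | Other eigenvalues |
|---|---|---|---|
| $\partial_1\partial_2$ | $34,\ abcd$ | $\begin{pmatrix}14&32\\32&52\end{pmatrix}$ | $-7,-1,-1,-11$ |
| $\partial_a\partial_b$ | $1234,\ cd$ | $\begin{pmatrix}12&32\\32&14\end{pmatrix}$ | $-1,-1,-1,-7$ |
| $\partial_a\partial_c$ | $1234,\ bd$ | $\begin{pmatrix}72&32\\32&14\end{pmatrix}$ | $-6,-6,-6,-7$ |
| $\partial_1\partial_a$ | $234,\ b,\ cd$ | $\begin{pmatrix}24&3&36\\3&0&8\\36&8&8\end{pmatrix}$ | $-4,-4,-4$ |

The three $2\times2$ determinants are negative. The leading principal minors of the last matrix are $24$, $-9$ and $120$. Hence each matrix has exactly one positive eigenvalue. ∎

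Pairing $a$ with $b$ and $c$ with $d$ produces weights of the eight-vertex model in the region that Cai, Liu, Lu and Yu [CLLY18] proved hard, by amplification and a reduction from Max-Cut. We follow the same plan, and give a direct argument that yields the exponential factor.

*Proof of Theorem 7.1.* A *gadget* is a product of our factors in which all variables are paired, except for four terminals $x,x',y,y'$. Its *value* at a $0/1$ assignment of the terminals is the total weight of the sets that agree with this assignment and split no pair.

The values of our gadgets vanish at assignments with an odd sum and are invariant under complementation. So they are given by four numbers $(A,B,F,G)$, taken respectively when
$$x=x'=y=y',\qquad x=x'\ne y=y',\qquad x=y\ne x'=y',\qquad x=y'\ne x'=y .$$
The function $\mu_0$ with the pairs $ab$ and $cd$ has values $(7,2,2,2)$.

*Amplification.* Join $s$ copies of this gadget in a chain, pairing $y,y'$ of each copy with $x,x'$ of the next. Under this operation, the numbers $A\pm B$ and $F\pm G$ are multiplicative. So the values of the chain are proportional to
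$$(1+J,\ 1-J,\ \xi,\ \xi),\quad\text{where}\quad J=(5/9)^s\quad\text{and}\quad\xi=(4/9)^s .$$

Fix $\tau>0$. Join $\lfloor\tau/J\rfloor$ copies of the new gadget, now pairing $x',y'$ of each copy with $x,y$ of the next. This time, $A\pm F$ and $B\pm G$ are multiplicative. Since $\xi/J\to0$, the normalized values tend to $(e^\tau,e^{-\tau},0,0)$ as $s\to\infty$.

A factor equal to the sum of two variables forces them to take opposite values. We attach one such factor to $y$ and one to $y'$.

Taking first $\tau$ and then $s$ large, we obtain a fixed gadget with an arbitrarily small parameter $0<\lambda<1$. Up to a known common factor, its values are

- $1$ if $x=x'\ne y=y'$;
- $\lambda$ if $x=x'=y=y'$;
- at most $\lambda^3$ if $x\ne x'$ or $y\ne y'$.

*Reduction.* There is $\epsilon_0>0$ such that it is NP-hard to approximate the maximum cut of a cubic graph with $m$ edges with error at most $\epsilon_0m$ [AK00].

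Given such a graph, take one gadget for each edge $uv$. Assign its *segment* $(x,x')$ to $u$ and its segment $(y,y')$ to $v$. At every vertex, join the three segments into a cycle by three new pairs. This defines a doubly log-concave $\mu$ with $|U|=C_0m$, where $C_0$ is a constant.

After removing the known factor, $Z(\mu)$ becomes a sum $Z'$ over the $4^m$ assignments to the $2m$ new pairs. Each term is the product of the values of the gadgets. Let $k_0$ be the minimum number of uncut edges over all cuts. Giving the three pairs at each vertex the value of its side in an optimal cut shows that $Z'\ge\lambda^{k_0}$.

Now consider any assignment, and call a vertex *bad* if its three pairs do not all have the same value. Suppose that there are $k_1$ bad vertices. Each has two segments with unequal ends, and each gadget has two segments. So at least $k_1$ gadgets have value at most $\lambda^3$.

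Put each of the other vertices on the side given by its value, and place the bad vertices arbitrarily. At least $k_0-3k_1$ uncut edges have no bad endpoint, and each of their gadgets has value $\lambda$. All values are at most $1$, so the term is at most $\lambda^{k_0}$. Hence
$$\lambda^{k_0}\le Z'\le4^m\lambda^{k_0}.$$

An estimate of $Z(\mu)$ within a factor $4^m$ therefore determines $k_0$ with error at most $2m\ln4/\ln(1/\lambda)$. For small enough $\lambda$ this is less than $\epsilon_0m$. The theorem follows with $C=4^{1/C_0}$. ∎

**(7.3) Remark.** The amplification works because $7>2+2+2$. Equivalently,
$$\mu_0(1234)\,\mu_0(abcd)>36\,\mu_0(12ab)\,\mu_0(12cd).$$
This violates the reverse Khovanskii–Teissier inequality, which holds for volume polynomials [LX17]. That log-concave polynomials can violate it was observed by Huh [H22]. We do not know whether a gadget with such a violation can be built from unweighted matroids.
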